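\documentclass[twoside,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\A{\mathbb{A}}
\def\Ql{\overline{\mathbb{Q}}_\ell}
\def\cV{\mathcal{V}}
\def\cU{\mathcal{U}}
\def\op{\mathrm{op}}
\def\tr{\mathrm{tr}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{Existence of $\ell$-adic sheaves via reciprocity laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a function on the closed points of a variety over a finite field which obeys a reciprocity law is, in mean square, a limit of linear combinations of Frobenius traces of $\ell$-adic sheaves. Any bounded $\ell$-adic integral transform that recovers the product of $m$ values of the function from fewer than $m$ variables counts as a reciprocity law, and this bound is sharp. No group law, no commutativity and no sheaves on subvarieties are assumed. The dimension, the rank and the wild ramification are unrestricted. As applications, we attach sheaves to eigenvalues and matrix coefficients of non-commuting Hecke operators, and we give criteria for a set of closed points to come from finite coverings and for a sheaf to be of geometric origin.
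\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Class field theory has two halves. The reciprocity law says that the Frobenius elements of an abelian covering satisfy certain relations. The existence theorem says that a function on the primes which satisfies these relations comes from a covering. On a curve over a finite field the relations take a simple form: the product $\chi(x_1)\cdots\chi(x_m)$ depends only on the class of $x_1+\dots+x_m$ in a generalized Jacobian. Hecke eigenvalues behave similarly, since a product of $m$ of them can be read off from one function on a moduli space of bundles. In both cases the auxiliary space does not grow with $m$, so that a function of $m$ variables is recovered from a function of fewer variables.

We show that this loss of variables is enough, by itself, to produce a sheaf. The auxiliary space can be arbitrary, and a saving of one variable, for one value of $m$, suffices.

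To place this result, we recall how sheaves have been constructed from functions. For characters of a commutative algebraic group one uses Lang's isogeny \cite{lan56}. For Hecke eigenvalues on a curve one uses shtukas and their partial Frobenius maps, following V.~Drinfeld, L.~Lafforgue and V.~Lafforgue \cite{dri80,laf02,laf18}. D.~Gaitsgory \cite{gai16} explains that construction in terms of the trace of Frobenius and the symmetric monoidal category of Hecke functors. In higher dimension one starts from sheaves that are already given on all curves. Drinfeld \cite[Thm.~2.5]{dri12}, building on G.~Wiesend \cite{wie06}, glues them if they become tame on a dominant \'etale scheme over the variety. P.~Deligne asked whether a bound on the Swan conductors suffices \cite[Question~2.3]{esnker12}, and M.~Kerz and S.~Saito \cite{kersai} proved an Existence Theorem with modulus in rank 1 and odd characteristic. I.~Barrientos \cite{bar} gave a log form of their theorem, after showing that the log conductor in rank 1 is computed on curves. H.~Hu \cite{hu} extended the statement on conductors to all ranks.

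In a different direction, M.~Kontsevich \cite[\S2]{kon} studied operators on functions on $X(\F_{q^n})$ whose matrices count points. He proposed that commutative algebras of such operators should give a Langlands correspondence in every dimension; see also \cite{konode}. This raises the question of which identities involving such operators force a function to be a trace of Frobenius.

Our main results, Theorems A and B, give a general answer. The proof twists an operator by partial Frobenius maps and composes it with its adjoint. Once finitely many sheaves have been projected away, this lowers the Hilbert--Schmidt norm by a power of $q^n$, while the given function is still detected. The step cannot be repeated indefinitely. The use of partial Frobenius maps is Drinfeld's idea, and Prop.~\ref{split}(ii) is a weak form of his lemma. Prop.~\ref{split}(i) is a sheaf version of T.~Tao's algebraic regularity lemma \cite{tao}. The averaging in \S\ref{recurrence} is the usual recurrence argument of ergodic theory. The only deep input is \cite{del80}.

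The applications are in \S\ref{applications}. We should also say what is not proved. Our conclusions hold up to an error that is small in mean square as $n\to\infty$. They say nothing about an individual closed point, and they give no bound for the conductors. Thus they do not replace the exact theorems quoted above in the cases where those apply.

\section{Theorems A and B}
Fix a finite field $\F_q$ of characteristic $p$, an algebraic closure $\F$ containing all the finite fields below, a prime $\ell\neq p$, and an identification $\Ql=\C$. A \emph{variety} is a reduced separated scheme of finite type, over $\F_q$ unless stated otherwise. A \emph{sheaf} is a mixed constructible $\Ql$-sheaf.

For a variety $X$, put $X_n=X(\F_{q^n})$, and let $\ell^2(X_n)$ be the Hilbert space of functions on $X_n$ with the counting measure. The $q$-Frobenius $\sigma$ acts by $(\sigma f)(x)=f(\sigma x)$. We call $f$ \emph{invariant} if $\sigma f=f$. An invariant function is the same as a function on the closed points of degree dividing $n$.

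Let $V$ be a sheaf on $X_k=X\otimes k$, where $k/\F_q$ is finite. We write $t_V$ for its trace function on $X_n$ if $k\subset\F_{q^n}$, and put $t_V=0$ otherwise. For a finite set $\cV$ of such sheaves, $\la\cV\ra_n\subset\ell^2(X_n)$ denotes the span of the $t_V$.

As in \cite[6.2.4]{bbd}, consider the smallest class of simple perverse sheaves on varieties over $\F$ that contains the constant sheaf on a point and is stable under taking constituents of the six operations. We call a sheaf \emph{geometric} if all its simple perverse constituents over $\F$ lie in this class.

For an operator $R$, we write $\|R\|_{\op}$ for the operator norm and $\|R\|_r$ for the $\ell^r$-norm of the sequence of singular values. Thus $\|R\|_2$ is the $\ell^2$-norm of the matrix of $R$.

\subsection{Statement of Theorem A}
\begin{defn}\label{compression}
An \emph{$\ell$-adic operator} $R$ from $E$ to $W$ is a sequence of operators $R_n:\ell^2(E_n)\to\ell^2(W_n)$ with matrices $\sum_jc_j(n)\,t_{K_j}$. Here the $K_j$ are finitely many sheaves on $W\times E$, and the $c_j(n)$ are arbitrary complex numbers. It is \emph{geometric} if the $K_j$ can be chosen geometric.

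A \emph{compression} of $X^m$ is an $\ell$-adic operator from $X^m$ to some variety $W$ such that, for some $\delta>0$,
$$\|R_n\|_{\op}=O(1)\qquad\text{and}\qquad\|R_n\|_2^2=O\big(q^{n(m-\delta)}\big).$$
\end{defn}
The second condition follows from the first if $\dim W<m$.

\begin{thmA}
Let $R$ be a compression of $X^m$ and let $\varepsilon>0$. There is a finite set $\cV$ of sheaves on constant field extensions of $X$, pointwise pure of weight $0$, with the following property. For all large $n$ and all $f\in\ell^2(X_n)$ orthogonal to $\la\cV\ra_n$,
$$\frac1{n^m}\sum_{a\in(\Z/n)^m}\big\|R_n(\sigma^{a_1}f\otimes\dots\otimes\sigma^{a_m}f)\big\|^2\leq\varepsilon^2\|f\|^{2m}.$$
In particular, $\|R_nf^{\otimes m}\|\leq\varepsilon\|f\|^m$ if $f$ is also invariant. If $R$ is geometric, the sheaves can be chosen geometric.
\end{thmA}

\begin{remark}\label{descend}
If $[k:\F_q]=e$, the direct image on $X$ of a sheaf $V$ on $X_k$ has trace function $\sum_{j=0}^{e-1}\sigma^jt_V$. An invariant function is orthogonal to this sum if and only if it is orthogonal to $t_V$. Hence for invariant $f$ we may take the members of $\cV$ to be sheaves on $X$.
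\end{remark}

\subsection{Statement of Theorem B}
\begin{defn}\label{law}
Let $f_n\in\ell^2(X_n)$ be invariant functions of bounded norm. The sequence $(f_n)$ \emph{obeys a reciprocity law} if there are $m\geq1$, a compression $R$ of $X^m$, and functions $g_n\in\ell^2(W_n)$ of bounded norm, such that
$$\|f_n^{\otimes m}-R_n^*g_n\|\longrightarrow0.$$
\end{defn}
Nothing else is assumed about the $g_n$.

\begin{thmB}[Existence Theorem]
Suppose that $(f_n)$ obeys a reciprocity law.
\begin{itemize}
\item[(i)] For each $\varepsilon>0$ there is a finite set $\cV$ of sheaves on $X$ such that $f_n$ is within $\varepsilon$ of $\la\cV\ra_n$ for all large $n$.
\item[(ii)] Every infinite set of positive integers has an infinite subset along which
$$\Big\|f_n-\sum_{j=1}^sc_j\,q^{-nd_j/2}\,t_{V_j}\Big\|\longrightarrow0,$$
for some constants $c_j$ and sheaves $V_j$ on $X$ with supports of dimension $d_j$.
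\end{itemize}
The sheaves can be chosen pointwise pure of weight $0$, and geometric if $R$ is geometric.
\end{thmB}

Conversely, invariant functions of bounded norm whose distance to $\la\cV\ra_n$ tends to $0$, for a finite set $\cV$ of sheaves on $X$, obey a reciprocity law. Take $m=1$ and let $R_n$ be the orthogonal projection onto $\la\cV\ra_n$.

\begin{exa}(Class field theory with modulus.)
Let $X$ be the complement of an effective divisor $D$ in a smooth projective geometrically connected curve. Let $d$ be the dimension of the generalized Jacobian with modulus $D$, put $m=d+1$, and let $\phi:X^m\to W$ be the map to the classes of degree $m$. Its fibers are curves on a dense open $\Omega\subset X^m$. Let $R_n$ be $q^{-n/2}$ times summation along the fibers of $\phi|_\Omega$. This is a compression. Let $\chi$ be a unitary character of the ray class group and $N$ the norm from $\F_{q^n}$ to $\F_q$. Then $f_n(x)=q^{-n/2}\chi(N[x])$ obeys a reciprocity law, with $g_n=q^{-nd/2}\chi\circ N$.
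\end{exa}

\begin{exa}(Multiplication kernels.)
On a curve, any identity
$$f_n(x)f_n(y)=\sum_{z\in X_n}K_n(x,y,z)f_n(z),$$
in which $K$ is the matrix of a bounded $\ell$-adic operator from $X$ to $X^2$, is a reciprocity law. Hecke eigenvalues in rank 2 on the projective line minus four points satisfy an identity of this shape \cite[\S0.1]{kon}. Theorem B does not require $K$ to define an associative product.
\end{exa}

\subsection{Remarks on the hypotheses}
Theorem A fails for $\delta=0$, as the identity operator on $(\A^1)^m$ shows.

The average over $a$ cannot be dropped when $f$ is not invariant. In Example \ref{artinschreier} below, all $q^n$ normalized additive characters satisfy $\|R_nf^{\otimes2}\|=1$, and some of them are almost orthogonal to any given space of bounded dimension.

\section{Background}
In \S\ref{families} we introduce an ultrafilter to handle the quantifiers. In \S\ref{elementary} we recall the orthogonality relations for trace functions.

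Every sheaf constructed below is obtained from the given ones by the six operations and by passing to constituents. Hence \S\S3--6 remain valid if all sheaves, including those in Def.~\ref{elemdef}, are required to be geometric. This proves the assertions about geometric sheaves in Theorems A and B.

\subsection{Families of functions}\label{families}
Fix a set $I$, an ultrafilter $\cU$ on $I$, and a function $n:I\to\N$ tending to infinity along $\cU$. Put $Q=q^n$. From now on numbers, functions and operators are families indexed by $I$, and the index is suppressed. Equalities and inequalities are required only on a set in $\cU$, and limits are taken along $\cU$. The constants in $\ll$ and $O(\cdot)$ do not depend on the index. Varieties and sheaves never depend on it.

A finite extension $k/\F_q$ is \emph{admissible} if $k\subset\F_Q$ on a set in $\cU$. A compositum of two admissible fields is admissible.

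\begin{defn}
An \emph{$\ell$-adic function} on $X$ is a family of functions on $X_n$ of the form $\sum_jc_jt_{K_j}$. Here the $K_j$ are finitely many sheaves on $X_k$ with $k$ admissible, and the $c_j$ are arbitrary families of complex numbers. An \emph{$\ell$-adic operator} is an operator whose matrix is an $\ell$-adic function.
\end{defn}

We use two theorems of Deligne \cite[3.3.1, 3.4.1]{del80}. First, $R^i\pi_!$ takes mixed sheaves of weight $\leq w$ to mixed sheaves of weight $\leq w+i$. Second, the irreducible constituents of a mixed lisse sheaf are pure.

Together with the trace formula, they show that $\ell$-adic functions are stable under sums, products, pull-back and summation along fibers. They are also stable under complex conjugation, because $\overline{t_V}=t_{V^\vee}$ for $V$ lisse and pure of weight $0$. Therefore $\ell$-adic operators are stable under composition, tensor product and adjoint. The operator $\sigma$ is $\ell$-adic, as its matrix is the indicator function of a graph.

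We also use Clifford theory in the following form. An irreducible lisse sheaf on a smooth geometrically connected variety is induced from a geometrically irreducible sheaf over a constant field extension, and the conjugates of the latter are pairwise geometrically non-isomorphic.

\subsection{Elementary functions}\label{elementary}
\begin{defn}\label{elemdef}
An \emph{elementary function} on $X$ is a function
$$b=Q^{-\dim Z/2}\,t_V,$$
extended by zero. Here $k$ is admissible, $Z\subset X_k$ is a geometrically irreducible locally closed subvariety, and $V$ is a lisse sheaf on $Z$ which is pure of weight $0$ and geometrically irreducible on the smooth locus. We write $b\sim b'$ if $Z$ and $Z'$ have the same closure over $\F$, and $V$ and $V'$ are geometrically isomorphic on a dense open subset.
\end{defn}
Complex conjugates and exterior products of elementary functions are elementary. The next lemma is standard; cf.\ \cite[Thm.~7.13]{saw}.

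\begin{lem}\label{orth}
Let $b,b'$ be elementary. Then $\|b\|=1+O(Q^{-1/2})$. If $b\sim b'$, then $\|b-\alpha b'\|\ll Q^{-1/2}$ for some $\alpha$ with $|\alpha|=1$. Otherwise $\la b,b'\ra\ll Q^{-1/2}$.
\end{lem}
\begin{proof}
Shrinking $Z$ removes $O(Q^{\dim Z-1})$ points, so it changes $b$ by $O(Q^{-1/2})$ in norm. We may thus assume that $Z$ and $Z'$ are either disjoint, or equal and smooth. In the second case apply the trace formula and the weight bound to $V\otimes V'^\vee$. The top cohomology vanishes unless $V$ and $V'$ are geometrically isomorphic. If they are, they differ by a constant twist of weight $0$.
\end{proof}

\begin{lem}\label{normal}
Every $\ell$-adic function can be written as $t=\sum_jc_jb_j$ with finitely many pairwise inequivalent elementary functions $b_j$. Finitely many $\ell$-adic functions can be written with the same $b_j$. Moreover,
\begin{equation}\label{coeff}
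c_j\ll\|t\|,\qquad c_j=\la t,b_j\ra+O(Q^{-1/2}\|t\|),\qquad\|t\|\ll\sum_j|\la t,b_j\ra|.
\end{equation}
\end{lem}
\begin{proof}
Stratify $X_k$ by smooth strata on which the given sheaves are lisse. Choose a finite extension $k'/k$ over which the components of the strata and the constituents of the sheaves are geometrically irreducible. Replace $k$ by the largest admissible subfield of $k'$, so that $\F_Q\cap k'=k$. Now decompose the strata into connected components over $k$, and the sheaves into irreducible constituents.

A component that is not geometrically connected has no $\F_Q$-point. A constituent that is not geometrically irreducible is induced from a non-trivial extension of $k$ inside $k'$, so its trace vanishes on the $\F_Q$-points. The remaining constituents are pure and give multiples of elementary functions. Equivalent ones live on the same stratum and are proportional, so they can be collected. Finally, the Gram matrix of the $b_j$ is $1+O(Q^{-1/2})$ by Lemma \ref{orth}, which gives \eqref{coeff}.
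\end{proof}

\section{Functions on products}
Let $A$ and $B$ be varieties. We regard a function on $A\times B$ as a matrix. The partial Frobenius $\sigma_A=\sigma\times1$ is a universal homeomorphism of $(A\times B)_k$. Hence it takes elementary functions to elementary functions and permutes their classes.

\begin{defn}
An elementary function $b$ on $A\times B$ \emph{splits} if $b\sim\beta\otimes\gamma$ for elementary functions $\beta$ on $A$ and $\gamma$ on $B$.
\end{defn}
By Lemma \ref{orth}, the classes of $\beta$ and $\gamma$ are then determined by $b$.

\begin{prop}\label{split}
Let $b$ be an elementary function on $A\times B$.
\begin{itemize}
\item[(i)] If $b$ does not split, then $\|b\|_{\op}\leq\|b\|_4\ll Q^{-1/4}$.
\item[(ii)] If $\sigma_A^eb\sim b$ for some $e\geq1$, then $b$ splits.
\end{itemize}
\end{prop}
\begin{proof}
Let $b$ be given by $(Z,V)$ over $k$. Let $Z_A$ and $Z_B$ be the closures of the images of $Z$, and let $z,z_A,z_B$ be the three dimensions. Put $r=z-z_A$. Shrinking $Z$ changes $\|b\|_4$ by $O(Q^{-1/2})$. So we may assume that $Z$ is smooth, that its non-empty fibers $Z_a$ over $A$ have pure dimension $r$, and that those over $B$ have dimension $z-z_B$.

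Consider
$$\pi:Z\times_BZ\longrightarrow Z_A\times Z_A.$$
Its fiber at $(a,a')$ is $Z_a\cap Z_{a'}$, of dimension at most $r$. Let $\Gamma$ be the constructible set of points at which $R^{2r}\pi_!(V\boxtimes V^\vee)$ has a non-zero stalk. The proposition follows from three claims.

\smallskip
\emph{If $\Gamma$ is not dense, then $\|b\|_4\ll Q^{-1/4}$.} The matrix $bb^*$ is $Q^{-z}$ times the trace function of $R\pi_!(V\boxtimes V^\vee)$. Its entries are $O(Q^{r-z})=O(Q^{-z_A})$, and they are $O(Q^{-z_A-1/2})$ outside $\Gamma$. Since $\Gamma$ has $O(Q^{2z_A-1})$ rational points,
$$\|b\|_4^4=\|bb^*\|_2^2\ll Q^{-1}.$$

\smallskip
\emph{If $\Gamma$ is dense, then $b$ splits.} The fibers of $\pi$ over $\Gamma$ have dimension $r$, so
$$2z_A+r\leq\dim(Z\times_BZ)\leq2z-z_B.$$
Thus $z=z_A+z_B$, and $Z$ is open in $Z_A\times Z_B$.

Work over $\F$ and choose $a'$ such that $(a,a')\in\Gamma$ for general $a$. Let $B^\circ\subset Z_{a'}$ be smooth, open and dense, and let $V'$ be the restriction of $V$ to $\{a'\}\times B^\circ$. For a small smooth dense open $A^\circ\subset Z_A$, put $Z^\circ=Z\cap(A^\circ\times B^\circ)$, with projection $\rho:Z^\circ\to A^\circ$. We may assume that
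$$U'=R^{2r}\rho_!(V\otimes V'^\vee)(r)$$
is lisse, and it is non-zero. As $\rho$ is smooth of relative dimension $r$, Poincar\'e duality gives a non-zero map $V\otimes V'^\vee\to\rho^*U'$. Hence $V$ embeds in $U'\boxtimes V'$ on $Z^\circ$. The group $\pi_1(Z^\circ)$ surjects onto $\pi_1(A^\circ)\times\pi_1(B^\circ)$. Therefore $V\cong U_1\boxtimes U_2$ over $\F$, with $U_1$ and $U_2$ irreducible.

It remains to descend the factors. Restrict $V$ to the fiber over a general closed point of $Z_B$ and take the direct image on $Z_A$. On a dense open subset, this sheaf is lisse, pure of weight $0$, and geometrically a sum of copies of $U_1$. By Clifford theory, each of its irreducible constituents is a model of $U_1$ over $k$. The same argument applies to $U_2$, so $b$ splits.

\smallskip
\emph{If $\sigma_A^eb\sim b$, then $\Gamma$ is dense.} Let $e'$ be any positive multiple of $e[k:\F_q]$. Then $\sigma^{e'}$ preserves $Z_A$, and $\sigma_A^{e'}b\sim b$. So for general $a$, the fibers $Z_a$ and $Z_{\sigma^{e'}a}$ share a non-empty open subset on which the two restrictions of $V$ are geometrically isomorphic. This gives $(a,\sigma^{e'}a)\in\Gamma$. Thus the closure of $\Gamma$ contains the graphs of all these $\sigma^{e'}$.

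The union of these graphs is dense in $Z_A\times Z_A$. Indeed, a generically finite projection over $k$ reduces us to affine space. There a non-zero polynomial $P(x,x')$ satisfies $P(x,x^{q^{e'}})\neq0$ for large $e'$.
\end{proof}

\subsection{Example of twisting by a partial Frobenius}
The following computation is the model for the proof of Theorem A.

\begin{exa}\label{artinschreier}(Artin--Schreier.)
Let $X=W=\A^1$ and $m=2$, and put
$$(Rf)(w)=Q^{-1/2}\sum_{x+y=w}f(x,y).$$
Fix a non-trivial character $\psi$ of $\F_q$. The functions $e_\xi(x)=Q^{-1/2}\psi(\mathrm{Tr}(\xi x))$, for $\xi\in\F_Q$, form an orthonormal basis. We have $R(e_\xi\otimes e_\xi)=e_\xi$, and $R(e_\xi\otimes e_\eta)=0$ for $\xi\neq\eta$. So $\|R\|_{\op}=1$ and $\|R\|_2^2=Q$.

The operator $RR^*$ is the identity. On the other hand, for $a\geq1$ the twisted operator $R(\sigma^a\otimes1)R^*$ is the projection onto the span of the $e_\xi$ with $\xi^{q^a}=\xi$. Its rank is at most $q^a$, and its image is spanned by characters of the Artin--Schreier covering $t^{q^a}-t=x$.
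\end{exa}

\section{Theorem A}
We prove a slightly more general statement. Let $Y$ be a further variety and put $E=X^m\times Y$. For $a\in\Z^m$, put
$$U^a=\sigma^{a_1}\otimes\dots\otimes\sigma^{a_m}\otimes1.$$
This is a unitary operator on $\ell^2(E_n)$, and it depends only on $a$ modulo $n$. We may assume throughout that $0<\delta\leq1$.

\begin{thm}\label{main}
Let $R$ be an $\ell$-adic operator from $E$ to $W$ with $\|R\|_{\op}\ll1$ and $\|R\|_2^2\ll Q^{m-\delta}$. Let $f_1,\dots,f_m\in\ell^2(X_n)$ and $g\in\ell^2(Y_n)$ have norm at most $1$. Suppose that $\lim\la f_i,b\ra=0$ for every $i$ and every elementary function $b$ on $X$. Then $v=f_1\otimes\dots\otimes f_m\otimes g$ satisfies
$$\lim\frac1{n^m}\sum_{a\in(\Z/n)^m}\|RU^av\|^2=0.$$
\end{thm}
In \S\ref{lowering} we construct a smaller operator from $R$. In \S\ref{recurrence} we show that it still detects $v$.

\subsection{Lowering the Hilbert--Schmidt norm}\label{lowering}
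\begin{prop}\label{step}
Let $R$ be an $\ell$-adic operator from $E$ to $W$ with $\|R\|_{\op}\ll1$ and $\|R\|_2^2\ll\lambda$, where $\lambda\leq Q^{m-\delta}$. There is a finite set $\mathcal B$ of pairwise inequivalent elementary functions on $X$ with the following property.

Let $\Pi$ be the orthogonal projection onto the span of a finite set of elementary functions containing $\mathcal B$, and put
$$R_1=R\circ\big((1-\Pi)^{\otimes m}\otimes1\big),\qquad S=R_1^*R_1.$$
Then for all $a\in\N^m$ outside finitely many affine hyperplanes, $R'=R_1U^aS$ is an $\ell$-adic operator with
$$\|R'\|_{\op}\ll1,\qquad\|R'\|_2^2\ll\lambda\,Q^{-\delta/2}.$$
\end{prop}

The matrix of $\Pi$ is a linear combination of products $\beta\otimes\overline{\beta'}$ of elementary functions. So all these operators are $\ell$-adic, and they are clearly bounded. We prove the last estimate in three steps.

\subsubsection{Choice of $\mathcal B$}
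Write the matrix of $R$ as in Lemma \ref{normal}. Its coefficients are $O(\lambda^{1/2})$. For $1\leq i\leq m$, view $W\times E$ as the product of the $i$-th factor $X$ with the remaining factors. Whenever one of the elementary functions in $R$ splits for this product, say as $\beta\otimes\gamma$, record the class of $\overline\beta$. Let $\mathcal B$ consist of one representative of each recorded class.

For an operator $T$ on $\ell^2(E_n)$ and $u\in\ell^2(X_n)$, let $T[u]_i$ be the operator obtained by inserting $u$ in the $i$-th factor.

\begin{lem}\label{contract}
We have $\|R_1[u]_i\|_2\ll\lambda^{1/2}Q^{-1/4}\|u\|$, uniformly in $u$.
\end{lem}
\begin{proof}
Put $u'=(1-\Pi)u$. Then $R_1[u]_i$ is $R[u']_i$ composed with an orthogonal projection. So it suffices to bound $b[u']_i$ for each elementary function $b$ in $R$. If $b$ does not split, then $\|b[u']_i\|_2\ll Q^{-1/4}\|u\|$ by Prop.~\ref{split}(i). If $b$ splits, then by Lemma \ref{orth} it is within $O(Q^{-1/2})$ of a multiple of $\beta\otimes\gamma$ with $\overline\beta\in\mathcal B$. As $u'$ is orthogonal to $\overline\beta$, we get $\|b[u']_i\|_2\ll Q^{-1/2}\|u\|$.
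\end{proof}

\subsubsection{The periodic part of $S$}
The operator $S$ is positive, with $\|S\|_{\op}\ll1$ and $\|S\|_1=\|R_1\|_2^2\ll\lambda$. Hence
\begin{equation}\label{schatten}
\|S\|_2\ll\lambda^{1/2},\qquad\|S\|_{4/3}\ll\lambda^{3/4}.
\end{equation}
Write its matrix as $S=\sum_jc_jb_j$, as in Lemma \ref{normal}. The $b_j$ are elementary functions on
$$E\times E=(X\times X)^m\times(Y\times Y).$$
The partial Frobenius maps of the $m$ factors $X\times X$ give an action of $\Z^m$ on the classes of elementary functions. We denote it by $b\mapsto b^a$. The matrix of $U^aSU^{-a}$ is $\sum_jc_jb_j^a$. Call $b$ \emph{periodic} if the stabilizer of its class has finite index in $\Z^m$.

\begin{lem}\label{periodic}
If $b_j$ is periodic, then $c_j\ll\lambda^{1/2}Q^{-\delta/4}$.
\end{lem}
\begin{proof}
Apply Prop.~\ref{split}(ii) with $A$ the first factor $X\times X$. We get $b_j\sim B_1\otimes b'$. The class of $b'$ is determined by $b_j$, so it is periodic for the remaining partial Frobenius maps. By induction,
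$$b_j\sim B:=B_1\otimes\dots\otimes B_m\otimes C,$$
with $B_i$ elementary on $X\times X$ and $C$ elementary on $Y\times Y$. By \eqref{coeff}, \eqref{schatten} and Lemma \ref{orth}, it suffices to bound $\la S,B\ra$, and we may replace each factor by an equivalent one. There are two cases.

Suppose first that no $B_i$ splits. Then $\|B\|_4\ll Q^{-m/4}$ by Prop.~\ref{split}(i), since $\|C\|_4\leq\|C\|_2\ll1$. H\"older's inequality for singular values gives
$$|\la S,B\ra|\leq\|S\|_{4/3}\|B\|_4\ll\lambda^{3/4}Q^{-m/4}\leq\lambda^{1/2}Q^{-\delta/4}.$$
This is the only place where the inequality $\lambda\leq Q^{m-\delta}$ is used.

Suppose next that $B_i=\beta\otimes\gamma$ for some $i$, with $\gamma$ in the column variable. Summing over that variable first, and using Lemma \ref{contract}, we get
$$|\la S,B\ra|\ll\|S[\overline\gamma]_i\|_2\leq\|R_1^*\|_{\op}\,\|R_1[\overline\gamma]_i\|_2\ll\lambda^{1/2}Q^{-1/4}.$$
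As $\delta\leq1$, this is enough.
\end{proof}

\subsubsection{End of proof of Proposition \ref{step}}
Suppose that $b_j$ or $b_l$ is not periodic. The set of $a$ with $b_j^a\sim b_l$ is then empty or a coset of a subgroup of infinite index. So it lies in an affine hyperplane. Take $a$ outside these finitely many hyperplanes. We have
$$\|R_1U^aR_1^*\|_2^2=\tr(U^aSU^{-a}S)=\sum_{j,l}c_j\overline{c_l}\,\la b_j^a,b_l\ra.$$
A term in which $b_j$ and $b_l$ are both periodic is $O(\lambda Q^{-\delta/2})$ by Lemma \ref{periodic}. Every other term is $O(\lambda Q^{-1/2})$ by Lemma \ref{orth}. Since $R'=(R_1U^aR_1^*)R_1$, the proposition follows. \qed

\subsection{Recurrence}\label{recurrence}
Let $v$ be as in Theorem \ref{main}. For a bounded family $T$ of operators on $\ell^2(E_n)$, put
$$\omega(T)=\lim\frac1{n^m}\sum_{a\in(\Z/n)^m}\la TU^av,U^av\ra.$$
This is a positive linear functional with $\omega(1)\leq1$, and it is invariant under conjugation by each $U^a$. Theorem \ref{main} asserts that $\omega(R^*R)=0$.

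\begin{lem}\label{detect}
In Prop.~\ref{step}, let $\Pi$ be the projection onto the span of $\mathcal B$. If $\omega(R^*R)>0$, then $a$ can be chosen outside the exceptional hyperplanes so that $\omega(R'^*R')>0$.
\end{lem}
\begin{proof}
An elementary function $\beta$ on $X$ defined over $k$ satisfies $\sigma^{[k:\F_q]}\beta=\beta$. So its translates under $\sigma$ form a finite set of elementary functions. The members of $\mathcal B$ are almost orthonormal. By the hypothesis on $f_i$, it follows that $\|\Pi\sigma^jf_i\|\to0$ uniformly in $j$. Hence
$$c:=\omega(S)=\omega(R^*R)>0.$$

For any $L$, we can choose $a(1),\dots,a(L)\in\N^m$ successively so that every difference $a(l)-a(j)$ with $j<l$ lies in $\N^m$ and outside the exceptional hyperplanes. Put $S_j=U^{a(j)}SU^{-a(j)}$. The Cauchy--Schwarz inequality gives
$$c^2=\omega\Big(\frac1L\sum_jS_j\Big)^2\leq\frac1{L^2}\sum_{j,l}\omega(S_jS_l)\leq\frac{\omega(S^2)}L+\max_{j<l}|\omega(S_jS_l)|.$$
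If $L$ is large, then $\omega(S_jS_l)\neq0$ for some $j<l$. Put $a=a(l)-a(j)$. By the invariance of $\omega$,
$$0\neq\omega(S_jS_l)=\omega(U^{-a}SU^aS)=\omega\big((R_1U^a)^*R'\big).$$
A second application of Cauchy--Schwarz shows that $\omega(R'^*R')>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\omega(R^*R)>0$. Apply Prop.~\ref{step} and Lemma \ref{detect} repeatedly, starting with $\lambda=Q^{m-\delta}$. Each step divides $\lambda$ by $Q^{\delta/2}$. After finitely many steps we obtain an operator $T$ with $\omega(T^*T)>0$ and $\|T\|_{\op}\leq\|T\|_2\to0$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem A}\label{proofA}
Suppose that the theorem fails for some $\varepsilon$. Let $I$ be the set of pairs $(\cV,N)$, where $\cV$ is a finite set of sheaves as in the statement and $N\geq1$. For each pair choose $n\geq N$ and a unit vector $f$, orthogonal to $\la\cV\ra_n$, which violates the inequality. Let $\cU$ be an ultrafilter containing all the sets
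$$\{(\cV',N'):\cV'\supset\cV,\ N'\geq N\}.$$
Then $n\to\infty$, and $f$ is orthogonal to any given elementary function on a set in $\cU$. This contradicts Theorem \ref{main}, applied with $Y$ a point. \qed

\section{Theorem B}
Part (i) follows directly from Theorem A. For part (ii) we must show that only finitely many sheaves occur, and for this we use the following lemma.

\begin{lem}\label{generic}
Let $K$ be an $\ell$-adic function on $A\times B$. For every elementary function $\beta$ on $A$ outside finitely many classes, the function
$$K[\beta]:y\longmapsto\sum_{a\in A_n}K(a,y)\beta(a)$$
has norm $O(Q^{-1/2}\|K\|_2)$.
\end{lem}
\begin{proof}
Write $K=\sum_jc_jb_j$ as in Lemma \ref{normal}. Exclude the $\beta$ such that $b_j\sim\overline\beta\otimes\gamma$ for some $j$ and $\gamma$. They form finitely many classes. For any other $\beta$, and every elementary $\gamma$ on $B$, Lemma \ref{orth} gives
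$$\la K[\beta],\gamma\ra=\la K,\overline\beta\otimes\gamma\ra\ll Q^{-1/2}\|K\|_2.$$
As $K[\beta]$ is $\ell$-adic, the last inequality of \eqref{coeff} concludes the proof.
\end{proof}

\subsection{Proof of Theorem B}
(i) Let $\cV$ be the set of sheaves on $X$ given by Theorem A and Remark \ref{descend}. Let $h_n$ be the component of $f_n$ orthogonal to $\la\cV\ra_n$. It is invariant. If $\|g_n\|\leq C$, then
$$\|h_n\|^{2m}=\la f_n^{\otimes m},h_n^{\otimes m}\ra\leq|\la g_n,R_nh_n^{\otimes m}\ra|+o(1)\leq C\varepsilon\|h_n\|^m+o(1).$$
So $\limsup\|h_n\|\leq(C\varepsilon)^{1/m}$, and $\varepsilon$ is arbitrary.

(ii) Let $I$ be the given infinite set and $\cU$ a non-principal ultrafilter on it. Choose a representative $\beta$ of each class of elementary functions on $X$, and put $c_\beta=\lim\la f,\beta\ra$. By (i) and Lemmas \ref{orth} and \ref{normal},
\begin{equation}\label{parseval}
\lim\|f\|^2=\sum_\beta|c_\beta|^2.
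\end{equation}
Suppose that infinitely many $c_\beta$ are non-zero. Applying Lemma \ref{generic} $m$ times, we find successively $\beta_1,\dots,\beta_m$ with all $c_{\beta_i}\neq0$ and
$$\|R(\beta_1\otimes\dots\otimes\beta_m)\|\ll Q^{-m/2}\|R\|_2\ll Q^{-\delta/2}.$$
But then
$$c_{\beta_1}\cdots c_{\beta_m}=\lim\la g,R(\beta_1\otimes\dots\otimes\beta_m)\ra=0,$$
a contradiction.

Thus the sum in \eqref{parseval} is finite, and $\|f-\sum_\beta c_\beta\beta\|\to0$ along $\cU$. The same holds along an infinite subset of $I$. As $f$ is invariant, we may replace each $\beta$ by the average of its translates under $\sigma$. By Remark \ref{descend}, this gives a sum of the required form. \qed

\section{Hecke operators, coverings and geometric origin}\label{applications}
\subsection{Hecke operators}
Let $M$ be a variety, and let $T$ be the matrix of an $\ell$-adic operator from $X\times M$ to $M$, in the sense of Def.~\ref{compression}. For $x\in X_n$ it gives an operator $T_x$ on $\ell^2(M_n)$. We assume only that
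\begin{equation}\label{meansquare}
\Big\|\sum_{x\in X_n}T_xT_x^*\Big\|_{\op}=O(1),\qquad\Big\|\sum_{x\in X_n}T_x^*T_x\Big\|_{\op}=O(1).
\end{equation}
This holds, for instance, if $\|T_x\|_{\op}=O(q^{-n\dim X/2})$ uniformly in $x$. The $T_x$ need not commute.

\begin{thm}\label{hecke}
Assume \eqref{meansquare}.
\begin{itemize}
\item[(i)] For each $\varepsilon>0$ there is a finite set $\cV$ of sheaves on $X$ with the following property. For all large $n$ and all unit vectors $u,v\in\ell^2(M_n)$, the projection of $x\mapsto\la T_xu,v\ra$ to the invariant functions is within $\varepsilon$ of $\la\cV\ra_n$.
\item[(ii)] There are $\eta>0$ and a finite set $\cV$ of sheaves on $X$ with the following property. Let $n$ be large and let $f\in\ell^2(X_n)$ be invariant. Suppose that some $v\neq0$ satisfies $T_xv=f(x)v$ and $T_x^*v=\overline{f(x)}v$ for all $x$. Then $f$ is within $q^{-n\eta}$ of $\la\cV\ra_n$.
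\end{itemize}
The sheaves can be chosen pointwise pure of weight $0$, and geometric if $T$ is geometric.
\end{thm}
\begin{proof}
Put $T_\varphi=\sum_x\varphi(x)T_x$. By \eqref{meansquare}, the two operators
$$\varphi\otimes u\longmapsto T_\varphi u,\qquad\varphi\otimes u\longmapsto\sum_x\varphi(x)T_x^*u$$
from $X\times M$ to $M$ are bounded. Applying them $m$ times, in any order, gives a bounded $\ell$-adic operator $R$ from $X^m\times M$ to $M$, with $\|R\|_2^2\ll Q^{\dim M}$. In both parts we argue by contradiction, forming a family of counterexamples as in \S\ref{proofA}.

(i) Let $h$ be the component of the invariant projection that is orthogonal to $\la\cV\ra_n$. Then $\|h\|^2=\la T_{\overline h}u,v\ra$. So it suffices to show that $\|T_{\overline h}\|_{\op}\to0$ for every family of invariant unit vectors $h$ orthogonal to each elementary function.

Take $m=2j>\dim M$ and alternate the two operators. Then
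$$R(h\otimes\overline h\otimes\dots\otimes h\otimes\overline h\otimes g)=(T_{\overline h}^*T_{\overline h})^jg.$$
For a suitable unit vector $g$ this has norm $\|T_{\overline h}\|_{\op}^{2j}$. It tends to $0$ by Theorem \ref{main}.

(ii) Take $m=\dim M+1$, use only the first operator, and normalize $\|v\|=1$. Then
\begin{equation}\label{eigen}
R(\varphi\otimes v)=c\,\la\varphi,h^{\otimes m}\ra\,v,\qquad R^*v=c\,h^{\otimes m}\otimes v
\end{equation}
for all $\varphi\in\ell^2(X_n^m)$, with $c=1$ and $h=\overline f$.

Apply Prop.~\ref{step} $2m$ times with $\delta=1$. At each step choose the image of $\Pi$ to be stable under $\sigma$ and to contain the previous one. Since $h'=(1-\Pi)h$ is invariant, $R'$ again satisfies \eqref{eigen}, with $h'$ in place of $h$ and $c'=c^3\|h'\|^{2m}$ in place of $c$.

Let $d$ be the norm of the last $h$. It is the distance from $\overline f$ to the span of finitely many elementary functions, and the earlier $h$ have norm at least $d$. By induction, $c\geq d^{m(3^t-1)}$ after $t$ steps. So the last operator has norm at least $d^{\,m9^m}$, while its Hilbert--Schmidt norm is $O(Q^{-1/2})$. Therefore $d\ll Q^{-1/(2m9^m)}$. Passing to duals and using Remark \ref{descend}, we see that any positive $\eta<1/(2m9^m)$ will do.
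\end{proof}

Part (i) also applies to approximate eigenvalues. If $f$ is invariant and $\sum_x\|T_xv-f(x)v\|^2\leq\varepsilon^2$ for a unit vector $v$, then $f$ is within $2\varepsilon$ of $\la\cV\ra_n$.

\begin{exa}(Kloosterman sheaves.)
Let $X=\mathbb G_m$ and $M=\A^2$. Let $T_x$ be $q^{-n}$ times convolution with the hyperbola $yz=x$, followed by the projection away from the constants. Its eigenvalues on the additive characters are $0$, $-q^{-n}$, and $q^{-n}\mathrm{Kl}(cx)$ with $c\neq0$, where $\mathrm{Kl}$ is the Kloosterman sum. So \eqref{meansquare} holds. The eigenvalues with $c\in\F_q^\times$ are invariant. Thus sheaves of rank 2, with infinite monodromy and wild ramification, occur even when $T$ is given by counting points.
\end{exa}

\subsection{Sets of closed points}
Let $X$ be smooth and geometrically connected, of dimension $d\geq1$. For a set $\Sigma$ of closed points, let $\Sigma_n\subset X_n$ be the set of points lying over $\Sigma$. We say that $\Sigma$ obeys a reciprocity law if the sequence $q^{-nd/2}1_{\Sigma_n}$ does. This holds for any set defined by Frobenius classes in a finite Galois covering, by the converse noted after Theorem B.

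\begin{thm}\label{sets}
Suppose that $\Sigma$ obeys a reciprocity law. For each $\varepsilon>0$ there is a finite Galois \'etale covering of a dense open subset of $X$ such that, for all large $n$, the set $\Sigma_n$ differs from a union of Frobenius classes in at most $\varepsilon q^{nd}$ points.
\end{thm}
\begin{proof}
There are only countably many such coverings, and any two are dominated by a third. By a diagonal argument, it suffices to show that every infinite set of $n$ has an infinite subset on which one covering gives an error $o(q^{nd})$.

Apply Theorem B(ii) and shrink $X$, so that the $V_j$ are lisse. Replace them by their semisimplifications. Let $G$ and $G_0$ be the Zariski closures of the arithmetic and geometric monodromy groups of $\bigoplus_jV_j$. Let $K\subset G(\C)$ be a maximal compact subgroup and $K_0=K\cap G_0$. By purity, the semisimple part of the Frobenius at $x\in X_n$ is conjugate to some $\theta_x\in K$. It lies in a coset $K^{(n)}$ of $K_0$ that depends only on $n$. Put $F=\sum_jc_j\tr(\cdot\,|V_j)$. The mean of $|1_{\Sigma_n}(x)-F(\theta_x)|^2$ tends to $0$ along our subsequence.

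Pass to a further subsequence along which $K^{(n)}$ converges to a coset $K^{(\infty)}$. The classes $\theta_x$ then become equidistributed in $K^{(\infty)}$. To see this, test against an irreducible representation of $G$. If it is trivial on $G_0$, the claim is clear. Otherwise it has no geometric invariants, so its mean trace tends to $0$ by the weight bound, and its integral over $K^{(\infty)}$ vanishes.

It follows that $F$ takes only the values $0$ and $1$ on $K^{(\infty)}$. So $F$ is constant on each coset of the identity component $K_0^\circ$ in $K^{(\infty)}$. By uniform continuity, its oscillation on the cosets of $K_0^\circ$ in $K^{(n)}$ tends to $0$.

The image $H$ of $\pi_1(X)$ in $G/G_0^\circ$ is profinite, and its geometric subgroup is finite. Choose a finite quotient $\overline H$ into which that subgroup injects. If two points $x,x'\in X_n$ have conjugate Frobenius elements in $\overline H$, they have conjugate ones in $H$. Then $\theta_x$ and $\theta_{x'}$ are conjugate in $K/K_0^\circ$, and $F(\theta_x)-F(\theta_{x'})=o(1)$ uniformly. Thus $1_{\Sigma_n}$ is close in mean square to a function of the Frobenius class in $\overline H$. Rounding that function to $0$ or $1$ finishes the proof.
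\end{proof}

\subsection{Geometric origin}
Drinfeld asks in \cite[\S1.3]{dri12} whether every irreducible lisse sheaf with determinant of finite order comes from geometry. We do not answer this question, but we obtain a criterion in terms of Frobenius traces.

\begin{coro}
Let $X$ be smooth and geometrically connected, and let $V$ be a geometrically irreducible lisse sheaf on $X$, pure of weight $0$. Then $V$ is geometric if and only if there is a geometric compression $R$ of some $X^m$ with
$$\limsup_{n\to\infty}\frac{\|R_n\,t_V^{\otimes m}\|}{\|t_V\|^m}>0.$$
\end{coro}
\begin{proof}
If $V$ is geometric, take $m=1$ and let $R_n$ be the projection onto $\C t_V$. Conversely, choose an ultrafilter along which the ratio has a positive limit. By the geometric version of Theorem \ref{main}, the invariant function $t_V/\|t_V\|$ has a non-zero limiting inner product with some geometric elementary function. By Lemma \ref{orth}, the restriction of $V$ to a dense open subset is geometric. As $V[\dim X]$ is the intermediate extension of this restriction, $V$ is geometric.
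\end{proof}

\end{document}
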